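# Multistability and multichaos in polynomial systems: a sharp count of Lorenz attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine, to leading order, how many Lorenz attractors can coexist in a polynomial system of given degree. Liu and Guan obtained coexisting Lorenz attractors by means of a discontinuous sawtooth function. We prove that for polynomial vector fields of degree $d$ in $\mathbb R^3$ the largest number of geometric Lorenz attractors is $d^3/2+O(d^2)$. We first show that the largest number of stable equilibria in $\mathbb R^n$ is $d^n/2+O(d^{n-1})$, and exactly $d^n/2$ when $n$ is odd and $d$ is even. The Lorenz attractors are then built with two thin reflecting layers. These layers raise the degree by an absolute constant, however many attractors they create.

## I. Introduction

Coexisting attractors occur in models of lasers, chemical reactions, neurons and populations [2]. Liu and Guan [1] called the coexistence of chaotic solutions in disjoint invariant sets *multichaos*, and treated it together with multistability and multiperiodicity. Their continuous-time example repeats the Lorenz attractor on an infinite lattice by inserting a sawtooth function into the equations. Later constructions of infinitely many chaotic attractors by repetition also use non-polynomial functions [3,4]. Homoclinic tangencies give another rigorous route to coexisting strange attractors [5,6,7], but the attractors obtained in that way contain no equilibria.

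The Lorenz equations are polynomial, and the sawtooth takes them out of this class. Leonov and Kuznetsov [8] proposed counting the chaotic attractors of polynomial systems as an analogue of Hilbert's sixteenth problem. Every Lorenz attractor contains a hyperbolic equilibrium, so Bézout's theorem allows at most $d^3$ of them in degree $d$.

The standard way to obtain lower bounds is to pull back one system by a polynomial map, as has been done for limit cycles and tori [9,10,11]. Let $X$ be the Lorenz field, whose attractor was established by Tucker [12], and let $\Phi$ act on each coordinate by a scaled Chebyshev polynomial of degree $k$. Then $\operatorname{adj}(D\Phi)\,X\circ\Phi$ has degree $d=4k-2$ and about $k^3/2\approx d^3/128$ Lorenz attractors. We know of no earlier determination of the true growth constant.

In this paper we show that the constant is $1/2$. The maximal number $L(d)$ of geometric Lorenz attractors satisfies
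$$
\tfrac12(d-C)^3\le L(d)\le \tfrac12(d^3+d^2)\qquad(d>C), \tag{1}
$$
where $C$ is an absolute constant. A field of degree $d$ has only about $d^3/2$ coefficients, so there is asymptotically one attractor for each coefficient.

The upper bound is a classical index argument; see Khovanskii [13] for finer index estimates. The lower bound is the main contribution, and it adapts three known ideas:

- storing a table of numbers in one frequency, as in Boshernitzan [14] and Yarotsky [15];
- splitting polynomial fields into simple ones, as in Andersén and Lempert [16] and Turaev [6];
- gluing fields by dominant monomials, as in the patchworking of Viro and of Itenberg and Shustin [17].

## II. A multistable polynomial system

### A. definitions

*Definition 1:* An *attractor* is a compact invariant set which is the $\omega$-limit set of one of its points and is the intersection of the forward images of a compact positively invariant neighborhood. An equilibrium is called *stable* if all its eigenvalues have negative real part.

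Distinct attractors have disjoint neighborhoods of this kind. Coexisting chaotic attractors therefore give multichaos in the sense of [1].

*Definition 2:* An equilibrium in $\mathbb R^3$ is *Lorenz-like* if its eigenvalues satisfy $\lambda_{ss}<\lambda_s<0<-\lambda_s<\lambda_u$. A *geometric Lorenz attractor* is an attractor of the type constructed in [18,19], up to smooth changes of coordinates and time. It contains a Lorenz-like equilibrium. The construction is recalled in Sec. III A.

*Definition 3:* $S_n(d)$ is the largest number of stable equilibria of a polynomial vector field of degree at most $d$ in $\mathbb R^n$. $L(d)$ is the largest number of geometric Lorenz attractors of such a field in $\mathbb R^3$.

*Remark 1:* The upper bound in (1) holds for all attractors that contain a Lorenz-like equilibrium. The lower bound uses only small perturbations of one model. Thus (1) does not depend on which version of the geometric Lorenz attractor is adopted.

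Throughout, *smooth convergence* means uniform convergence of all derivatives on compact sets.

### B. multiple stable equilibria in polynomial systems

*Lemma 1:* Let $n\ge2$. A field of degree at most $d$ in $\mathbb R^n$ has at most $(d^n+d^{n-1})/2$ nondegenerate zeros at which the Jacobian determinant has a prescribed sign. If $n$ is odd and $d$ is even, it has at most $d^n/2$.

*Proof.* Nondegenerate zeros persist under perturbation. We may therefore assume that all zeros are nondegenerate and that the homogeneous part $X_d$ of degree $d$ vanishes only at the origin. Let $N_\pm$ count the zeros of each sign. Bézout's theorem gives $N_++N_-\le d^n$, and $N_+-N_-$ is the topological degree of $X_d/|X_d|$ on the unit sphere.

Choose $e$ so that both $e$ and $-e$ are regular values of this map. Their preimages are nondegenerate solutions of $n-1$ homogeneous equations of degree $d$, so there are at most $2d^{n-1}$ of them in total. Hence $|N_+-N_-|\le d^{n-1}$.

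If $d$ is even, the map is unchanged by composition with the antipodal map. For odd $n$ the antipodal map has degree $-1$, so $N_+=N_-$. ∎

Next, let $P$ be a polynomial of degree $d$ with $d$ simple real zeros. Consider the following system of degree $d$:
$$
\begin{aligned}
\dot x_1&=P(x_2)-\varepsilon x_1,\\
\dot x_i&=P(x_{i+1})-\varepsilon^2x_{i-1}P'(x_i)\qquad(2\le i\le n-1),\\
\dot x_n&=\kappa\varepsilon^nP(x_1).
\end{aligned}\tag{2}
$$

*Theorem 1:* For $n\ge2$ and $d\ge1$,
$$\lceil d^n/2\rceil\le S_n(d)\le (d^n+d^{n-1})/2 .$$
If $n$ is odd and $d$ is even, then $S_n(d)=d^n/2$.

*Proof.* The upper bounds follow from Lemma 1.

Let $\kappa\neq0$ and let $\varepsilon>0$ be small. Divide the last equilibrium equation by $\kappa\varepsilon^n$. The implicit function theorem then gives an equilibrium of (2) near each of the $d^n$ points whose coordinates are zeros of $P$. Write $p_i=P'(x_i)\ne0$ at such a point.

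Conjugate the Jacobian by $\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{n-1})$ and divide it by $\varepsilon$. As $\varepsilon\to0$, it tends to the matrix $A$ whose nonzero entries are
$$A_{11}=-1,\quad A_{i,i+1}=p_{i+1},\quad A_{i,i-1}=-p_i\ (2\le i\le n-1),\quad A_{n1}=\kappa p_1 .$$
For $\kappa=0$ the last row vanishes. The upper left block of size $n-1$ is skew-symmetric apart from $A_{11}$, as in the Schwarz form of stability theory. An eigenvector $v$ of this block satisfies $\operatorname{Re}\lambda\,|v|^2=-|v_1|^2$. Moreover $v_1\neq0$, because the block is tridiagonal with nonzero superdiagonal. The block is therefore stable.

For small $\kappa$, it follows that $n-1$ eigenvalues of $A$ lie in the left half-plane and the remaining one is real. Since $\det A=(-1)^{n-1}\kappa p_1\cdots p_n$, that eigenvalue has the sign of $\kappa p_1\cdots p_n$. One choice of the sign of $\kappa$ makes it negative at $\lceil d^n/2\rceil$ or more of the points. Fix such a $\kappa$ and take $\varepsilon$ small. ∎

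## III. Construction of polynomial multichaos based on the geometric Lorenz model

In the last section, a small coupling made half of a grid of equilibria stable. In this section, a coupling of the opposite sign makes half of them Lorenz-like. Their separatrices run to the planes $x=\pm1$, where we reflect them so that each equilibrium acquires its own attractor.

### A. the model

Put $\mu=\sqrt2$, and let $\nu\in(0,1/10)$ be a transcendental number, to be fixed in Lemma 2. In the cube $Q=[-2,2]^3$ take the linear flow
$$\dot\xi=\xi,\qquad \dot\eta=-\mu\eta,\qquad\dot\zeta=-\nu\zeta. \tag{3}$$
Let $E$ be a closed rectangle slightly larger, on all sides, than $[-2^{-\mu},2^{-\mu}]\times[0,2^{-\nu}]$. An orbit leaving the face $\xi=\pm2$ at $(\eta,\zeta)\in E$ is carried by a flow tube to the face $\eta=\pm2$. It re-enters at $(\xi,\zeta)=G_\pm(\eta,\zeta)$, where
$$
G_\pm(\eta,\zeta)=\bigl(\pm\theta\,h(2^\nu\zeta),\ \theta^{-\nu}\bigr),\qquad
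\theta=\Bigl(\tfrac14\pm\tfrac{2^\mu}{8}\eta\Bigr)^{1/\mu},
$$
$$h(\zeta)=-0.9+0.1\,\zeta+1.7\,\zeta^{\lfloor1/\nu\rfloor}.$$
Since $h'>0$ near $[0,1]$, both $G_\pm$ are orientation-preserving embeddings of a neighborhood of $E$.

Integrating (3) gives the return map to $\Sigma=[-1,1]^2\times\{1\}$:
$$
(\xi,\eta)\mapsto\Bigl(\pm h(|\xi|^\nu),\ \pm\tfrac12+\tfrac14\eta|\xi|^\mu\Bigr),\qquad \pm\xi>0. \tag{4}
$$
The two halves of $\Sigma$ have disjoint images in its interior, and the lines $\xi=\text{const}$ are contracted. The quotient map is odd and tends to $\mp0.9$ as $\xi\to0^\pm$. Its slope is at least $1.7\cdot0.9>\sqrt2$ and tends to infinity at $0$. Also $\mu>1+\nu$.

This is a Guckenheimer–Williams model. Such a model, and every $C^2$-close vector field, has a geometric Lorenz attractor containing the saddle; see [19], [20, Sec. 3.3] and [21, Prop. 4.7]. We use this known result in the following form.

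**(R)** There is $\varepsilon_0>0$ with the following property. Suppose that a smooth flow contains a copy of $Q$ on which, after a time change, its field is $\varepsilon_0$-close to (3) in $C^3$. Suppose that the orbits leaving the two copies of $E$ first return to $Q$ by maps $\varepsilon_0$-close to $G_\pm$ in $C^3$. Then the flow has a geometric Lorenz attractor whose only equilibrium is the saddle in $Q$.

Indeed, straightening the two tubes identifies such a flow, up to a time change, with a $C^2$-small perturbation of the model.

### B. multiple Lorenz-like saddles

For $m\ge2$, define a polynomial $P$ of degree $m+1$ by $P(\cos t)=\sin t\,\sin(mt)/m$. Then
$$P'(\cos t)=-\cos mt-\cos t\,\frac{\sin mt}{m\sin t}.$$
Hence $|P'|\le2$ on $[-1,1]$. At the zeros $x_j=\cos(j\pi/m)$, $1\le j\le m-1$, the derivative is $\sigma_j=(-1)^{j+1}$.

Put $\gamma=\mu+\nu-1$, $\beta=\mu+\nu-\mu\nu$ and $\kappa=\mu\nu$. Let $X_0$ be the field of degree $m+1$ given by
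$$
\begin{aligned}
\dot x&=P(y)-\gamma\varepsilon x,\\
\dot y&=P(z)+\beta\varepsilon^2xP'(y),\\
\dot z&=\kappa\varepsilon^3P(x).
\end{aligned}\tag{5}
$$

*Lemma 2:* One can fix $\nu$, independently of $m$, so that the following holds. There are arbitrarily small $\varepsilon>0$ for which $X_0$ has $N=\lceil(m-1)^3/2\rceil$ saddles $O_1,\dots,O_N$ in $|x|<1$ with these properties.

1. Near $O_i$ there are smooth, positively oriented coordinates in which $X_0$ is a positive multiple of (3), with exponents $(\mu_i,\nu_i)$ in place of $(\mu,\nu)$. These exponents tend to $(\mu,\nu)$ as $\varepsilon\to0$.
2. The half-axis $\pm\xi>0$, continued forward, and the half-axis $\pm\eta>0$, continued backward, stay in $|x|<1$ until they meet the plane $x=\pm1$ transversally.

*Proof.* Substitute $y=x_j+\varepsilon\sigma_jv$ and $z=x_k+\varepsilon^2\sigma_j\sigma_kw$, and use $\varepsilon t$ as time. The resulting system depends polynomially on $\varepsilon$. At $\varepsilon=0$ it is
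$$x'=v-\gamma x,\qquad v'=w+\beta x,\qquad w'=\sigma_j\sigma_k\kappa P(x),$$
or equivalently
$$x'''+\gamma x''-\beta x'=\sigma_j\sigma_k\kappa P(x). \tag{6}$$
If $\sigma_l\sigma_j\sigma_k=1$, the equilibrium $x=x_l$ has characteristic polynomial
$$\lambda^3+\gamma\lambda^2-\beta\lambda-\kappa=(\lambda-1)(\lambda+\mu)(\lambda+\nu).$$
There are exactly $N$ such triples $(l,j,k)$.

Set $r=x'/(x-x_l)$ and $s=x''/(x-x_l)$. While $|x|\le1$, Eq. (6) gives
$$r'=s-r^2,\qquad s'=\beta r-\gamma s-rs+\kappa g(t),\qquad |g(t)|\le2 .$$
For $\nu=0$ this planar system is autonomous. It has a sink at $(1,1)$ with eigenvalues $-1,-1-\mu$, and a source at $(-\mu,\mu^2)$ with eigenvalues $\mu,1+\mu$. Surround the sink by an ellipse in $r>1/2$ on which the field points strictly inward. Surround the source by an ellipse in $r<-1/2$ on which it points strictly outward. Both properties persist for small $\nu$ and all $|g|\le2$. We fix such a $\nu$; this choice does not involve $m$.

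On either branch of the unstable manifold, $(r,s)\to(1,1)$ as $t\to-\infty$. Thus $r>1/2$ for as long as $|x|\le1$, and $|x-x_l|$ grows exponentially. One branch therefore reaches $x=1$ and the other reaches $x=-1$, both transversally. The second ellipse gives the same conclusion for the strong stable manifold in backward time. These conclusions persist for small $\varepsilon$.

The eigenvalues are analytic in $\varepsilon$ and rationally independent at $\varepsilon=0$. They are therefore nonresonant for all but countably many small $\varepsilon$. By Sternberg's theorem [22], a smooth field is smoothly linearizable at a nonresonant hyperbolic equilibrium. Choose the signs of $\xi$ and $\eta$ to obtain property 2, and the sign of $\zeta$ to obtain the orientation. ∎

### C. planar maps of bounded cost

The reflections must act in a prescribed way near $N$ different points, at a price that does not grow with $N$. We use coordinates $Z=(u,v)$ in the plane.

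*Definition 4:* A *step of degree at most $c$* is the time-one map of a field $V/D$, where the planar field $V$ and the function $D$ are polynomial of degree at most $c$. Its domain consists of the points whose orbit exists for time one without meeting $D=0$. An embedding of an open set has *cost at most $c$* if, on every compact subset and in every $C^r$ norm, it can be approximated by compositions of $c$ such steps.

Cost is subadditive under composition. A bound on the cost is preserved by inversion, by affine conjugation and by smooth limits.

Given distinct points $A_1,\dots,A_N$, choose an affine coordinate $u$ for which they lie in different strips $|u-j|<1/2$, $j=1,2,\dots$. Open discs $U_i\ni A_i$ contained in these strips will be called *admissible*.

*Lemma 3:* Let $(U_i)$ and $(U_i')$ be two systems of $N$ admissible discs, and let $\alpha_i$ be orientation-preserving affine maps. The map equal to $\alpha_i$ on $U_i\cap\alpha_i^{-1}(U_i')$, for all $i$, has cost bounded by an absolute constant.

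*Proof.* In this proof, "bounded" means bounded by an absolute constant.

(a) *Let $g(u)$ be fractional linear and let $e=(e_1,e_2)$ be constant. The time-one map of $\sin(g(u))\,e$ has bounded cost, on orbits that avoid the pole of $g$.*

Take polar coordinates $(\rho,\vartheta)$ about $(-R,0)$, and put $U=(\rho^2-R^2)/(2R)$. As $R\to\infty$, the coordinates $(U,R\vartheta)$ converge smoothly to $(u,v)$. The functions $U$ and $\sin2\vartheta$ and the fields $\partial_U$ and $\partial_\vartheta$ are rational of bounded degree. In particular, the twist $(U,\vartheta)\mapsto(U,\vartheta+g(U)/2)$ is a step. It carries the field
$$V_R=\sin\bigl(2\vartheta+g(U)\bigr)\bigl(e_1\partial_U+e_2R^{-1}\partial_\vartheta\bigr)$$
to the rational field
$$\sin2\vartheta\,\Bigl(e_1\partial_U+\bigl(\tfrac12e_1g'(U)+e_2R^{-1}\bigr)\partial_\vartheta\Bigr).$$
So the time-one map of $V_R$ is a composition of three steps. Finally, $V_R\to\sin(g(u))\,e$ smoothly.

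(b) *For any finite list of reals $a_1,a_2,\dots$, the shear equal to $(u,v+a_j)$ on $|u-j|<1/2$ has bounded cost.*

Since $\pi$ is transcendental, the numbers $1/(j+\pi)$ are linearly independent over $\mathbb Q$. Fix $b>\max|a_j|$. By Kronecker's theorem, a real $\omega$ can be chosen so that all the numbers $b\sin(\omega/(j+\pi))$ are as close as we wish to the $a_j$.

Let $(F_t(u),v)$ be the time-one map of $-t\sin(2\pi u)\,\partial_u$. On the $j$th strip, $F_t\to j$ smoothly as $t\to\infty$. Conjugating the time-one map of $b\sin(\omega/(u+\pi))\,\partial_v$ by this map gives
$$(u,v)\mapsto\Bigl(u,\ v+b\sin\frac{\omega}{F_t(u)+\pi}\Bigr),$$
which has bounded cost by (a). Choosing first $\omega$ and then $t$ proves (b). By affine conjugation, (b) holds for every family of equally spaced parallel strips.

(c) *Let $q_i$ be distinct points and let $Z_i$ be arbitrary points. For small $\lambda>0$, the map equal to $q_i+\lambda(Z-Z_i)$ on $U_i$ has bounded cost.*

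Keep the coordinate $u$ that defines admissibility, and choose $v$ so that it separates the $q_i$. Multiply $v$ by $\lambda$, and use (b) to give the second coordinate its required value on each disc. For small $\lambda$ the images lie in different horizontal strips. Now multiply $u$ by $\lambda$, and use (b) on the horizontal strips.

(d) *Fix distinct points $q_i$. For a dense set of tuples $(L_i)$ of matrices with positive determinant, there is a map of bounded cost, defined near the $q_i$, that fixes each $q_i$ and has derivative $L_i$ there.*

Composing one map from (c) with the inverse of another, we can translate small neighborhoods of any $N$ distinct points to neighborhoods of any other $N$ distinct points. The step $(u,v)\mapsto(u,e^uv)$ has derivative
$$\begin{pmatrix}1&0\\ e^uv&e^u\end{pmatrix}.$$
By translating to suitable points, applying this step and translating back, we realize any $N$ distinct matrices of this form. The same holds with the coordinates exchanged.

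Every matrix of determinant one is a product of four alternating elementary shears. Absorbing a diagonal factor into the last one shows that every matrix of positive determinant is a product of four alternating matrices of our two forms. An arbitrarily small perturbation makes corresponding factors distinct for different $i$.

(e) Suppose that the linear parts $L_i$ of the $\alpha_i$ are realized by a map $\Psi$ from (d). Apply (c) to both systems of discs. On compact subsets of $U_i\cap\alpha_i^{-1}(U_i')$, and for small $\lambda$, the map
$$Z\mapsto\alpha_i(0)+\lambda^{-1}\bigl(\Psi(q_i+\lambda Z)-q_i\bigr)$$
then has bounded cost. It converges smoothly to $\alpha_i$ as $\lambda\to0$. The general case follows by density. ∎

*Lemma 4:* Let $G$ be an orientation-preserving embedding of a neighborhood of a closed rectangle $E'$. Arbitrarily $C^3$-close to $G$ on $E'$ there is an embedding $\tilde G$, with an associated constant $c$, that has the following property.

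Let $(U_i)$ and $(U_i')$ be admissible systems with the same number of discs. Let $\alpha_i,\alpha_i'$ be orientation-preserving affine maps with $\alpha_i(E')\subset U_i$ and $\alpha_i'\tilde G(E')\subset U_i'$. Then the map equal to $\alpha_i'\tilde G\alpha_i^{-1}$ near each $\alpha_i(E')$ has cost at most $c$, whatever the number of discs.

*Proof.* Rescaling about the center of $E'$ deforms $G$ to its affine part, and hence to the identity. So $G$ is the time-one map of a smooth time-dependent field. Freeze the time on short intervals and approximate the resulting fields by polynomial ones.

Powers of linear forms span the polynomials. Each polynomial field is therefore a finite sum of fields $l(Z)^ke$, with $l$ a nonzero linear form and $e$ a constant vector. The Lie–Trotter product formula now gives an approximation $\tilde G=R_p\circ\dots\circ R_1$, where $R_j$ is the time-one map of one such field, with linear form $l_j$.

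The map $R_j$, and its conjugate by any homothety, commutes with translations along $\ker l_j$. Place small homothetic copies of $R_{j-1}\cdots R_1(E')$ at distinct points of the line $\ker l_j$, one for each disc. A single step then performs $R_j$ on all the copies.

If the copies are small enough, they lie in admissible discs both before and after this step. Lemma 3 carries them from each line to the next. It also performs the initial and final affine maps. We have used $p$ steps and $p+1$ applications of Lemma 3, so the cost depends only on the chosen factorization of $\tilde G$. ∎

### D. reflecting layers

We describe the wall $x=1$. The wall $x=-1$ is treated in the same way, with $x$ replaced by $-x$.

On the wall, the outward normal velocity of $X_0$ is $f_0(y)=P(y)-\gamma\varepsilon$. It is positive where the unstable separatrices arrive and negative where the strong stable ones depart. Put
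$$
H(y,z)=\Bigl(y,\ z+\frac{M}{f_0(y)}\Bigr),\qquad \Pi(y,z)=\Bigl(y,\ z-\frac1z\Bigr),\qquad J(y,z)=(y,-z),
$$
$$\Omega_\pm=\{\pm f_0>0,\ \ \pm(z+M/f_0)>0\}.$$
Fix $M>0$ so large that $\Omega_+$ contains all the arrival points and $\Omega_-$ contains all the departure points. The map $\Pi\circ H$ restricts to orientation-preserving diffeomorphisms $\psi_\pm:\Omega_\pm\to\{\pm f_0>0\}$.

*Lemma 5:* Let $T$ be a composition of $c$ steps of degree at most $c$. Let $\Gamma\subset\Omega_+$ be a compact set on which
$$\rho_T=\psi_-^{-1}\,T^{-1}J\,T\,\psi_+$$
is defined. There are rational fields $W_\Lambda$ such that $(1-x)^{c+3}W_\Lambda$ is polynomial of degree at most $m+C(c)$, and such that the following hold as $\Lambda\to\infty$.

1. $W_\Lambda\to0$ smoothly in $x<1$.
2. The field $X_0+W_\Lambda$ reflects orbits according to $\rho_T$. Precisely, fix cross-sections in $x<1$ before $\Gamma$ and after $\rho_T(\Gamma)$. The transition map between them converges smoothly to the map obtained by following $X_0$ to the wall, applying $\rho_T$, and following $X_0$ again. Away from the wall, the orbits converge to these arcs of $X_0$.

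Statement 2 remains true after adding a further field that tends smoothly to zero near the wall and near these arcs.

*Proof.* We first build a piecewise system in variables $(\ell,y,z)$. Let $V_j/D_j$ generate the $j$th step of $T$, and let $V_j^*$ be its pullback by $\Pi$. Put $K=c+2$ and
$$
\begin{aligned}
Y_0&=f_0\,\partial_\ell,\qquad Y_1=f_0\,\partial_\ell+M\partial_z,\\
Y_{j+1}&=z^{2c+1}(1+z^2)(D_j\circ\Pi)^2\,(\partial_\ell+V_j^*)\qquad(1\le j\le c),\\
Y_K&=z\,\partial_\ell-\partial_z .
\end{aligned}
$$
All these fields are polynomial. The degrees of $Y_2,\dots,Y_K$ are bounded in terms of $c$. Use $Y_0$ for $\ell<1$, $Y_k$ for $k<\ell<k+1$, and $Y_K$ for $\ell>K$.

An orbit starting over $\Gamma$ crosses $1<\ell<2$ by the map $H$ and arrives with $z>0$. It continues with $\ell$ increasing and performs $T$ in the coordinates $\Pi$, which identify each half-plane $\pm z>0$ with the whole plane. In $\ell>K$ it turns around by the map $J$, which commutes with $\Pi$. It then returns with $z<0$, performing $T^{-1}$ and finally $H^{-1}$. The total map is $\rho_T$. At every interface along this orbit, the two adjacent fields have nonzero $\ell$-components of the same sign.

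Now put $s=1-x=e^{-\Lambda\ell}$, so that $\partial_\ell=\Lambda s\,\partial_x$, and define
$$
W_\Lambda=\frac1{\Lambda s}\sum_{k=1}^K w_kY_k,\qquad w_k=s^{-k}e^{-\Lambda k(k+1)/2}. \tag{7}
$$
The degree bound and statement 1 follow directly from (7). With $w_0=1$, the weights satisfy
$$w_k/w_{k-1}=e^{\Lambda(\ell-k)}. \tag{8}$$

For $\ell\le1/3$, the field $W_\Lambda$ and its $(y,z)$-derivatives are $O(e^{-\Lambda/3})$ on bounded sets. Use $x$ as the independent variable near the wall. The transitions to and from the plane $\ell=1/3$ then converge smoothly to the transitions of $X_0$ to and from $x=1$.

For $\ell\ge1/3$,
$$\Lambda s\,(X_0+W_\Lambda)=\sum_{k=0}^Kw_kY_k+o(1)$$
in the coordinates $(\ell,y,z)$, with all $(y,z)$-derivatives. The error term also absorbs the further field allowed in the statement. Divide by $\sum_k w_k$. By (8), one normalized weight tends to $1$ away from the interfaces. Near an interface, the sum of the two adjacent normalized weights tends to $1$.

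The $\ell$-component is therefore bounded away from zero near each monotone part of the limiting orbits, up to a level $\ell_*$ slightly greater than $K$. On these parts we use $\ell$ as the independent variable. The equations for $(y,z)$ have right-hand sides that are uniformly bounded with all $(y,z)$-derivatives. They converge to those of the piecewise system, with these derivatives, uniformly outside arbitrarily short intervals around the integers. So they converge in $L^1(d\ell)$. Gronwall's inequality, applied to the equations and to their variational equations, gives smooth convergence of the transition maps.

Finally, for $\ell\ge\ell_*$ the normalized field converges smoothly to $Y_K$. This covers the turn. ∎

### E. coexistence of the attractors

*Theorem 2:* There is an absolute constant $C$ such that, for all $d>C$,
$$\tfrac12(d-C)^3\le L(d)\le\tfrac12(d^3+d^2).$$
For even $d$, the upper bound improves to $d^3/2$. The lower bound is realized by a field with a globally absorbing ball, and its Lorenz attractors persist under all sufficiently small changes of the coefficients.

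*Proof.* A Lorenz-like equilibrium has positive Jacobian determinant, and distinct attractors are disjoint. The upper bounds thus follow from Lemma 1.

For the lower bound, fix $\nu$ as in Lemma 2. Apply Lemma 4 to $G_\pm$, with error less than $\varepsilon_0/2$, on a slightly larger rectangle $E'$ containing $E$ in its interior. This gives $\tilde G_\pm$ and a common constant $c$. **None of these choices depends on $m$.**

Now fix $m$. Choose $\varepsilon$ in Lemma 2 so that all $N$ linear fields are $\varepsilon_0/2$-close to (3). After a homothety, each linearizing chart contains $Q$. We construct the reflection at $x=1$.

*The maps to the wall.* Define $\phi_i$, near the origin of the plane $\xi=2$, by following $X_0$ to the wall and applying $\psi_+$. Define $\phi_i'$, near the origin of the plane $\eta=2$, by following $X_0$ backward to the wall and applying $\psi_-$.

The $2N$ points $A_i=\phi_i(0)$ and $B_i=\phi_i'(0)$ are distinct. Indeed, different separatrices of the same type are different orbits, and $f_0$ has opposite signs at the $A_i$ and the $B_i$.

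Transition maps preserve the orientation induced by the flow. This orientation is $d\eta\wedge d\zeta$ on $\xi=2$ and $d\xi\wedge d\zeta$ on $\eta=2$. On $\Omega_\pm$ it is $\pm dy\wedge dz$. Hence $\phi_i$ preserves orientation and $\phi_i'$ reverses it.

*Small cubes.* Around $O_i$ take the cube
$$Q_i=\operatorname{diag}(\delta,\delta^{\mu_i},\delta^2)\,Q .$$
The linear field is unchanged in the rescaled coordinates. Flowing for time $\ln(1/\delta)$ carries the exit face of $Q_i$ to $\xi=2$. Flowing backward for the same time carries its entrance face to $\eta=2$. These two maps are
$$\Delta_i=\operatorname{diag}(\delta^{2\mu_i},\delta^{2+\nu_i}),\qquad \Delta_i'=\operatorname{diag}(\delta^2,\delta^{2-\nu_i}).$$
In each matrix $\Delta$, the larger exponent is less than twice the smaller. Thus $\|\Delta^{-1}\|\,\|\Delta\|^2\to0$ as $\delta\to0$. Let $\phi$ be a fixed local diffeomorphism at $0$, with affine part $\hat\phi$. Taylor's formula gives
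$$(\hat\phi\Delta)^{-1}\phi\Delta\to\mathrm{id}\quad\text{smoothly}. \tag{9}$$

*The reflection law.* Take admissible discs around the $2N$ source points $A_i,B_i$ and around the corresponding target points $(i,1),(i,-1)$.

Near $B_i$, fix any map $T_i=\alpha'\tilde G_+\alpha^{-1}$ allowed by Lemma 4, with $B_i$ in the interior of $\alpha(E')$ and $T_i(B_i)=(i,-1)$. Then $\chi_i=JT_i\phi_i'$ preserves orientation, does not depend on $\delta$, and satisfies $\chi_i(0)=(i,1)$. Define
$$
T=T_i\ \text{ near }B_i,\qquad
T=(\hat\chi_i\Delta_i')\,\tilde G_+\,(\hat\phi_i\Delta_i)^{-1}\ \text{ near }\hat\phi_i\Delta_i(E').
$$
For small $\delta$, all these sets and their images lie in the admissible discs. By Lemma 4, $T$ has cost at most $c$.

With the reflection $\rho_T$, the map from the exit face of $Q_i$ to its entrance face is
$$
(\phi_i'\Delta_i')^{-1}T^{-1}JT\,\phi_i\Delta_i
=\bigl[(\chi_i\Delta_i')^{-1}\hat\chi_i\Delta_i'\bigr]\ \tilde G_+\ \bigl[(\hat\phi_i\Delta_i)^{-1}\phi_i\Delta_i\bigr].
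$$
By (9), it converges smoothly to $\tilde G_+$ on $E$. The same construction at $x=-1$ gives $\tilde G_-$.

For small $\delta$ these are first returns to $Q_i$. On the initial and final segments this follows from (3). In between, the orbits are either at the wall or close to compact arcs of separatrices that avoid $O_i$, whereas $Q_i$ shrinks to $O_i$.

*The polynomial field.* Fix $\delta$ so that all $2N$ transition maps are strictly within $\varepsilon_0$ of $G_\pm$. At each wall, replace $T$ by a composition of $c$ steps close enough to keep this property. Lemma 5 gives fields $W_\Lambda^\pm$, each of which tends smoothly to zero near the opposite wall and on the cubes $Q_i$. Put
$$X=(1-x^2)^{c+3}\bigl(X_0+W_\Lambda^++W_\Lambda^-\bigr). \tag{10}$$
This field is polynomial of degree at most $m+C_1$, where $C_1$ is absolute. In $|x|<1$, the prefactor is only a time change.

For large $\Lambda$, statement (R) applies to every $Q_i$. Hence $X$ has $N\ge(m-1)^3/2$ geometric Lorenz attractors. They are distinct because their equilibria are distinct.

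The hypotheses of (R) hold with strict inequalities and involve only a compact set, so they survive small changes of the coefficients. In particular, we may add a small negative multiple of $(x^2+y^2+z^2)^k(x,y,z)$, where $2k+1$ is the least odd integer greater than $\deg X$. This creates a globally absorbing ball and raises the degree by at most $2$. Taking $m=d-C_1-2$ completes the proof. ∎

The three kinds of coexistence considered in [1] can also be placed in one polynomial family.

*Corollary 1:* After increasing $C$, for every $d>C$ there is a family $X^{(p)}$ of fields of degree at most $d$ in $\mathbb R^3$, quadratic in $p$, with at least $(d-C)^3/2$ attractors of the following kinds: stable equilibria for $p$ near $0$, stable limit cycles for $p$ near $1$, and geometric Lorenz attractors for $p$ near $2$.

*Proof.* Repeat the construction with $h(\zeta)=\frac12+\frac14\zeta$. The map (4) then has a hyperbolic attracting fixed point in each half of $\Sigma$, and these persist. Thus each saddle gives two stable cycles. The cycles of different saddles are distinct, because away from the walls they follow different separatrices.

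Interpolate quadratically in $p$ between the field of Theorem 1, this field, and the field of Theorem 2. All three properties are open. ∎

*Remark 2:* For limit cycles there is no counterpart of the upper bounds. Infinitely many stable cycles already occur at a fixed degree in $\mathbb R^3$; see the discussion in [23].

## IV. Conclusions

We have found the exact growth rate of Lorenz multichaos in polynomial systems: $L(d)=d^3/2+O(d^2)$. The leading term is the same as for stable equilibria, and it is 64 times the one given by the Chebyshev pullback of the Lorenz equations. Once suitable saddles are present, turning all of them into robust chaotic attractors costs only a bounded increase in degree.

The attractors obtained are geometric Lorenz attractors; we do not claim that they are copies of the attractor at the classical parameter values. We have not estimated the constant $C$, and the second-order term of $L(d)$ remains undetermined.
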